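\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand\Cx{\mathbb{C}}
\newcommand\bA{\mathbb{A}}
\newcommand\bP{\mathbb{P}}
\newcommand\bO{\mathbb{O}}
\newcommand\sO{\mathscr{O}}
\newcommand\sB{\mathscr{B}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sI{\mathscr{I}}
\newcommand\sJ{\mathscr{J}}
\newcommand\cC{\mathcal{C}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\oT{\mathbf{T}}
\newcommand\oL{\mathbf{L}}
\newcommand\RO{\mathbf{R}\mathscr{O}}
\newcommand\map{\mathrm{map}}
\newcommand\alg{\mathrm{alg}}
\newcommand\an{\mathrm{an}}
\newcommand\EFC{\mathrm{EFC}}
\newcommand\dAn{\mathrm{dAn}}
\newcommand\Ext{\mathrm{Ext}}
\newcommand\Fun{\mathrm{Fun}}
\newcommand\ten{\otimes}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
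\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that all derived Stein spaces, with no bound on dimension or embedding dimension, embed fully faithfully in derived algebras with entire functional calculus, and we determine the essential image. This holds over $\Cx$ and over every non-Archimedean field. The corresponding statement for the rigid closed unit disc in characteristic $0$ is false. Over $\Cx$, we deduce that the compact algebras give the geometric envelope of Lurie's pregeometry of Stein manifolds.
\end{abstract}

\title{Derived Stein spaces and entire functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper, we remove the finiteness hypothesis from Pridham's comparison \cite{Pri} between algebras with entire functional calculus (EFC) and the derived analytic spaces of Lurie \cite{DAG9} and Porta--Yu \cite{PY}. The functions on a derived analytic space $Y$ form a simplicial EFC algebra $\RO(Y)$, which in characteristic $0$ amounts to an EFC-DGA. By \cite[Proposition 3.25]{Pri}, the map
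\begin{equation}\label{comp}
\map_{\dAn}(Y,X)\to \map_{\EFC}(\RO(X),\RO(Y))
\end{equation}
is an equivalence when the truncation $t_0Y$ is an analytic space and $t_0X$ is a closed subspace of an affine space. This excludes Stein spaces of unbounded dimension, and even curves whose singularities have unbounded embedding dimension. The possibility of weakening the hypothesis is raised just before \cite[Lemma 1.12]{Pri}.

Our main result, Theorem \ref{main}, says that \eqref{comp} is an equivalence for every derived Stein space $X$ and every derived analytic space $Y$. It also identifies the algebras $\RO(X)$: they are exactly those for which $\pi_0$ is a Stein algebra and every $\pi_i$ is a Stein module. Theorem \ref{envelope} then shows that the compact complex EFC-DGAs give the geometric envelope of the pregeometry of Stein manifolds. They were observed in \cite[Remark 4.6]{Pri} to embed in the envelope, but whether they exhaust it was left open.

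For underived complex Stein spaces, the anti-equivalence with Stein algebras is due to Forster \cite{For} in finite dimension and to Benoist \cite{Ben} in general, and we use Benoist's theorem. Non-Archimedean versions of Forster's results appear in \cite{BBK,Bie}. On the derived side, \cite[Corollary 1.20]{Pri2} treats dagger affinoids, and \cite{BKK} defines bornological derived Stein algebras by a condition on homotopy groups like ours. The $\mathcal{C}^\infty$ analogue of Theorem \ref{envelope} is due to Carchedi and Steffens \cite{CS,Ste}; see also \cite{Mac}.

The starting point, as in \cite{DAG9,Pri}, is that closed immersions are governed by commutative algebra alone. A general Stein space has no closed immersion in a finite-dimensional affine space, so we use all of its functions as coordinates, and write the resulting mapping problem as a limit over finite sets of coordinates. The charts of \S\ref{chartsn} give Zariski open sets over which this limit stabilises. To see that they cover, we need every character of a Stein algebra to come from a point. We prove the non-Archimedean case of this in \S\ref{charsn}, with explicit polynomial maps in place of the Oka theory in \cite{Ben}. The further ingredient for Theorem \ref{envelope} is a Fatou--Bieberbach domain, which lets us build every Stein manifold from affine spaces.

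Our non-Archimedean Stein spaces have no boundary, and some such restriction is necessary. Proposition \ref{disc} shows that in characteristic $0$ the map \eqref{comp} fails to be an equivalence for the closed unit disc. The overconvergence imposed in \cite{Pri} is therefore not just an artefact of the method.

\tableofcontents

\section{Stein algebras of arbitrary dimension}

Throughout, $K$ is either $\Cx$ or a complete, non-trivially valued non-Archimedean field of any characteristic. In the latter case, analytic spaces are rigid spaces, points are classical points, and $K^\circ$ and $\tilde K$ are the valuation ring and residue field. For a tuple $z$, we write $|z|=\max_i|z_i|$.

\subsection{Preliminaries on Stein spaces}

Stein spaces need not be reduced or finite-dimensional. Over $\Cx$ they are second countable. In the non-Archimedean case we follow \cite{Kie}: there is an admissible cover by affinoids $U_1\subset U_2\subset\cdots$, with $U_j=\{|h|\le\epsilon_j\}\subset U_{j+1}$ for some affinoid generating system $h$ of $\sO(U_{j+1})$ and some $\epsilon_j<1$. The maps $\sO(X)\to\sO(U_j)$ then have dense image.

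We use Theorems A and B of Cartan and Kiehl freely. In particular, if finitely many functions generate a sheaf of ideals, then they generate its global sections. A \emph{Stein module} is an $\sO(X)$-module $\Gamma(X,\sF)$ with $\sF$ coherent.

\begin{lemma}\label{tor}
For a coherent sheaf $\sF$ on a Stein space $X$, the map $\Gamma(X,\sF)\ten^{\oL}_{\sO(X)}\sO_X\to\sF$ is a quasi-isomorphism. In the non-Archimedean case, this also holds on the \'etale site.
\end{lemma}
\begin{proof}
Let $B$ be a local ring $\sO_{X,x}$ in the complex case, and a ring $\sO(U_j)$ otherwise. Write $\sF_B$ for the corresponding stalk or module of sections, and $c(\sF)$ for the cone of $\Gamma(X,\sF)\ten^{\oL}_{\sO(X)}B\to\sF_B$. Since \'etale maps of affinoids are flat, it suffices to show that $c(\sF)\simeq0$. The functor $c$ takes connective values, kills $\sO_X$, and sends short exact sequences to exact triangles.

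Suppose that $\sF_B=0$. By Theorem A, the global sections of the annihilator of $\sF$ generate the unit ideal of $B$. They kill each $\mathrm{Tor}_i^{\sO(X)}(\Gamma(X,\sF),B)$, so $c(\sF)\simeq0$.

In general, choose $\sO_X^m\to\sF$ with $B^m\to\sF_B$ surjective, and let $\sG$ be its kernel. As $c$ kills the cokernel, we have $c(\sF)\simeq c(\sG)[1]$. Iterating shows that $c(\sF)$ is $n$-connective for every $n$.
\end{proof}

\begin{lemma}\label{finite}
A Stein space $X$ of finite dimension $d$ admits a finite morphism to an affine space.
\end{lemma}
\begin{proof}
Over $\Cx$, there is a proper injective map $X_{\mathrm{red}}\to\Cx^{2d+1}$ by \cite{Nar}, and it extends to $X$ by Theorem B.

In the non-Archimedean case, fix $j$ and write $U_{j+1}=\{|g|\le1\}\subset U_{j+2}$ for a tuple $g=(g_1,\dots,g_m)$. By density we may take the $g_i$ to be global. Since $U_j$ is relatively compact in $U_{j+1}$, there are non-constant monic polynomials $p_i$ over $K^\circ$ with $\sup_{U_j}|p_i(g_i)|<1$ \cite[\S2.5]{Ber}. The tuple $h=(p_i(g_i))_i$ satisfies $|h|>1$ on $U_{j+2}\setminus U_{j+1}$.

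The set $\{|h|\ge1\}\subset U_{j+2}$ is covered by the affinoids $\{|h_i|=|h|\ge1\}$, whose canonical reductions have dimension at most $d$. The reductions of the points $[h(x)]$, for $x$ in this set, therefore lie in a closed subset of $\bP^{m-1}_{\tilde K}$ of dimension at most $d$. Choose $d+1$ forms of a common degree $e>0$ with no common zero on that subset, and lift them to forms $q_0,\dots,q_d$ over $K^\circ$. Then $\max_i|q_i(h)|=|h|^e>1$ on $U_{j+2}\setminus U_{j+1}$, while each $q_i(h)$ is topologically nilpotent on $U_j$.

Set $\psi_j=c_j(q_0(h)^{M_j},\dots,q_d(h)^{M_j})$, with constants chosen inductively. First take $|c_j|$ greater than $j$ and than $\sup_{U_{j+2}}|\psi_l|$ for all $l<j$. Then take $M_j$ so large that $\psi_j$ has Banach norm at most $2^{-j}$ on each of $U_1,\dots,U_j$. The map
\[
\textstyle\psi=\big(\sum_{j\text{ even}}\psi_j,\ \sum_{j\text{ odd}}\psi_j\big)\colon X\to\bA^{2d+2}
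\]
satisfies $|\psi|>j$ on $U_{j+2}\setminus U_{j+1}$. The preimage of a closed polydisc $D$ is thus an affinoid contained in some $U_j$. It is relatively compact in itself over $D$, and hence finite over $D$ \cite[\S9.6]{BGR}.
\end{proof}

\begin{remark}\label{thicken}
Given a point $x$ (resp.\ an affinoid $U_j$) in a Stein space $X$, there is a finite-dimensional closed subspace whose ideal $\sJ$ satisfies $\sJ_x=0$ (resp.\ $\sJ|_{U_j}=0$). Indeed, only finitely many irreducible components meet $x$ (resp.\ $U_j$), and we take a high power of the ideal of their reduced union. For components of rigid spaces, see \cite{Con}.
\end{remark}

\subsection{Charts}\label{chartsn}

For a finite set $S$, write $P_S=\sO(\bA^S)$. A finite subset $S\subset\sO(X)$ defines a map $\varphi_S\colon X\to\bA^S$.

\begin{definition}
A \emph{chart} for a Stein space $X$ is a pair $(S,\gamma)$, with $S\subset\sO(X)$ finite and $\gamma\in P_S$, satisfying the following conditions, where $V_S=\{\gamma\ne0\}\subset\bA^S$ and $X_\gamma=\varphi_S^{-1}V_S$:
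\begin{enumerate}
\item the map $X_\gamma\to V_S$ is a closed immersion;
\item there is a closed subspace $X'\subset X$, finite over $\bA^S$, whose ideal is annihilated by $\gamma\circ\varphi_S$.
\end{enumerate}
\end{definition}

Both conditions persist when we enlarge $S$ and pull $\gamma$ back along the projection, and this does not change $X_\gamma$.

\begin{lemma}\label{charts}
Every point $x$ of a Stein space $X$ lies in $X_\gamma$ for some chart $(S,\gamma)$.
\end{lemma}
\begin{proof}
Take a finite-dimensional closed subspace $X'$ whose ideal has $\sJ_x=0$. Theorem A gives $g\in\sO(X)$ with $g\sJ=0$ and $g(x)\ne0$. Choose a finite map $\psi\colon X'\to\bA^n$, and let $E$ be its scheme-theoretic fibre through $x$. Let $S$ consist of $g$, lifts to $\sO(X)$ of the components of $\psi$, and lifts of a $K$-basis of $\sO(E)$.

Then $X'$ is finite over $\bA^S$. Its fibre over $\varphi_S(x)$ is a closed subspace of $E$, so $P_S$ surjects onto the functions on that fibre. By Nakayama's lemma, the coherent cokernel of $\sO_{\bA^S}\to\varphi_{S*}\sO_{X'}$ has zero stalk at $\varphi_S(x)$. It is therefore annihilated by some $\gamma'\in P_S$ not vanishing there. Take $\gamma$ to be the product of $\gamma'$ with the coordinate corresponding to $g$. Over $V_S$, the spaces $X$ and $X'$ agree, and the finite map to $V_S$ is surjective on structure sheaves.
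\end{proof}

\begin{lemma}\label{charttor}
For a chart $(S,\gamma)$ and a coherent sheaf $\sF$ on $X$, the natural map
\[
\Gamma(X,\sF)\ten^{\oL}_{P_S}\sO_{V_S}\to\varphi_{S*}(\sF|_{X_\gamma})
\]
is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $\sJ$ be the ideal of $X'$. Since $\gamma$ kills $\sJ\sF$, neither side changes on replacing $\sF$ with $\sF/\sJ\sF$. Then $\varphi_{S*}\sF$ is coherent on $\bA^S$, and we apply Lemma \ref{tor} to it.
\end{proof}

\subsection{Characters}\label{charsn}

As in \cite{DE,Ben}, we rule out unwanted characters by constructing maps which omit larger and larger balls. For the next definition and two lemmas, $K$ is non-Archimedean and algebraically closed. For $R\in|K^\times|^n$, write $D(R)=\{x\in K^n:|x_i|\le R_i\text{ for all }i\}$.

\begin{definition}
Say that a polynomial map $F\colon K^n\times K\to K^4$ is \emph{$R$-good} if
\begin{enumerate}
\item[(a)] there are $C,d>0$ with $|s|\le C\max(1,|x|,|F(x,s)|)^d$ for all $(x,s)$;
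\item[(b)] for $0\le k\le n$, we have $|F(x,s)|>2^k$ for all $s\in K$ and all $x\in D(R)$ with $x_1=\dots=x_k=0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{addvar}
If $F$ is $R$-good and $R_{n+1}\in|K^\times|$, then there is an $(R,R_{n+1})$-good map $F^+$ with $F^+(x,1,s)=F(x,s)$.
\end{lemma}
\begin{proof}
Put $c(s)=F(0,s)$. By (a), $|c(s)|\to\infty$ as $|s|\to\infty$. The function $|c|$ attains its minimum on each closed disc \cite[\S7.3.4]{BGR}, so by (b) it has a minimum $m>2^n$ on $K$.

Any three components of $c$ satisfy a non-zero homogeneous polynomial relation, which we may scale to have Gauss norm $1$. The reductions of the points $[c(s)]$ thus lie in a closed subset of $\bP^3_{\tilde K}$ of dimension at most $1$, and some line misses this subset. After an isometric change of coordinates in $\mathrm{GL}_4(K^\circ)$, we may therefore assume that $|c|=\max(|c_3|,|c_4|)$ everywhere.

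Choose $\lambda\in K$ with $2^n<|\lambda|<m$, and consider the automorphisms
\[
\Xi_y(z)=\big(z_1+y(z_3/\lambda)^M,\ z_2+y(z_4/\lambda)^M,\ z_3,\ z_4\big).
\]
Take $M$ so large that $\max(1,R_{n+1})(2^n/|\lambda|)^M\le1$ and $(u/|\lambda|)^M>2u$ for all $u\ge m$. For $|y|\le\max(1,R_{n+1})$ and $0\le k\le n$, the map $\Xi_y$ and its inverse $\Xi_{-y}$ then preserve the ball $\{|z|\le2^k\}$. Moreover $|\Xi_1c(s)|=(|c(s)|/|\lambda|)^M>2^{n+1}$. Hence
\[
F^+(x,x_{n+1},s):=\Xi_{1-x_{n+1}}F(x,s)
\]
satisfies (b). It satisfies (a) because $F$ is a polynomial in $F^+$ and $x_{n+1}$.
\end{proof}

\begin{lemma}\label{enlarge}
Suppose that $F$ is $R$-good and that $r_i<R_i$ for all $i$. For any $R'$ and any $\epsilon>0$, there is an $R'$-good map $F'$ with $|F'(x,0)-F(x,0)|\le\epsilon$ on $D(r)$.
\end{lemma}
\begin{proof}
We may increase one radius at a time, so assume that $R'$ differs from $R$ only in having $R_i'>R_i$. Write $x=(x',t)$ with $t=x_i$. Choose $\rho\in K$ with $r_i<|\rho|<R_i$, and put
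\[
\Pi(w,t)=w^M+\rho^{M-2}t(w-t).
\]
For $M>\max(d,2)$ sufficiently large, this has two properties.
\begin{enumerate}
\item[(i)] We have $|\Pi(w,t)|=|w|^M$ if $t=0$, and also if $|t|\le R_i'$ and $|w|\ge R_i$.
\item[(ii)] There is an analytic function $w_1$ on $\{|t|\le r_i\}$ with $\Pi(w_1(t),t)=0$, such that $|F(x',w_1(t),0)-F(x',t,0)|\le\epsilon$ on $D(r)$.
\end{enumerate}
For (i), it suffices that $(|\rho|/R_i)^{M-2}(R_i'/R_i)^2<1$. For (ii), take $w_1=tv$, where $v$ is the fixed point of the contraction $v\mapsto1-(t/\rho)^{M-2}v^M$ on the unit ball of the Tate algebra of this disc. It satisfies $\|v-1\|\le(r_i/|\rho|)^{M-2}$.

By (a), the set of $(x,s)$ with $x\in D(R)$ and $|F(x,s)|\le2^n$ is bounded. Uniform continuity on bounded sets and the ultrametric inequality then give $\delta\in(0,R_i]$ such that, for $k\ge i$, condition (b) remains true with $x_i=0$ relaxed to $|x_i|\le\delta$. Choose $\Lambda\in K$ with
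\begin{equation}\label{Lambda}
|\Lambda|u^M>C\max(R_1,\dots,R_n,u,2^n)^d\quad\text{for all }u\ge\delta,
\end{equation}
and set $G(x',t,w)=F(x',w,\Lambda\Pi(w,t))$. We claim that $G$ is $R'$-good, with $w$ as its last variable.

For (b), take $x\in D(R')$ with $x_1=\dots=x_k=0$. If $i>k$ and $|w|\le R_i$, then (b) for $F$ applies. If $i\le k$ and $|w|\le\delta$, then its relaxed form applies. In the remaining cases $|w|\ge\delta$ and $|\Pi|=|w|^M$ by (i), so (a) for $F$ and \eqref{Lambda} force $|G|>2^n$.

For (a), put $\mu=\max(1,|x|,|G|)$. If $|w|>\mu$, then (a) for $F$ gives
\[
|w|^M\le\max\big(C|w|^d/|\Lambda|,\ |\rho|^{M-2}|w|^2\big),
\]
which bounds $|w|$. Thus $|w|\le C'\mu$ everywhere, proving the claim.

For any polynomial $w_0$, the map $F'(x,s)=G(x,s+w_0(t))$ is again $R'$-good. By (ii), it has the required property once $w_0$ is close enough to $w_1$.
\end{proof}

We now return to general $K$.

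\begin{proposition}\label{char}
Let $X$ be a Stein space and $L/K$ a finite extension. The kernel of any $K$-algebra homomorphism $\chi\colon\sO(X)\to L$ is the ideal of a point of $X$.
\end{proposition}
\begin{proof}
Over $\Cx$, this is \cite[Theorem 3.1]{Ben}. In the non-Archimedean case we may assume that $L=K$, since $\sO(X_L)=\sO(X)\ten_KL$.

Suppose that $\chi$ factors through $\sO(X')$ for a finite-dimensional closed subspace $X'$. Take a finite map $\psi\colon X'\to\bA^n$. Then $\chi$ factors through $\sO(X')/(\psi-\chi(\psi))$, the finite-dimensional algebra of functions on a fibre of $\psi$, so it comes from a point.

Otherwise, Remark \ref{thicken} gives $e_j\in\sO(X)$ with $e_j|_{U_j}=0$ and $\chi(e_j)=1$ for all $j$. We show that this is impossible.

If $K$ is not algebraically closed, take a non-constant polynomial $Q$ with no root in $K$. Its roots are at positive distance from $K$, so after scaling we have $|Q(z)|\ge2\max(1,|z|)$ on $K$. The expression $f_j=e_jQ(e_{j+1}Q(e_{j+2}\cdots))$ terminates on each $U_l$, so defines an element of $\sO(X)$. Now $\chi(f_j)=Q(\chi(f_{j+1}))$, giving the contradiction $|\chi(f_1)|\ge2^j$ for all $j$.

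If $K$ is algebraically closed, put $a_j=1-e_j$, and fix residue norms $\|\cdot\|_l$ on the algebras $\sO(U_l)$. Choose radii $R_i^{(n)}>r_i^{(n)}\ge\max_{l\le n}\|a_i\|_l$ for $1\le i\le n$. Start with $F_0(s)=(s,0,0,\lambda)$, where $|\lambda|>1$. Applying Lemmas \ref{enlarge} and \ref{addvar} alternately gives $R^{(n)}$-good maps $F_n$ with
\[
|F_{n+1}(x,1,0)-F_n(x,0)|\le2^{-n}\quad\text{on }D(r^{(n)}).
\]
Set $f_n=F_n(a_1,\dots,a_n,0)\in\sO(X)^4$. For $l\le n$ we have $a_{n+1}|_{U_l}=1$. Since the supremum norm on a polydisc is the Gauss norm, it follows that $\|f_{n+1}-f_n\|_l\le2^{-n}$. Thus the $f_n$ converge to some $f\in\sO(X)^4$.

By (b), we have $|f|\ge2^k$ at every common zero of $a_1,\dots,a_k$. If $2^k>|\chi(f)|$, then $a_1,\dots,a_k$ and the components of $f-\chi(f)$ have no common zero, so generate the unit ideal. But they all lie in $\ker\chi$.
\end{proof}

\section{Surjections and closed immersions}

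From now on, limits, colimits and tensor products are derived.

\subsection{Derived EFC algebras}

Let $\oT$ be the category of affine spaces $\bA^n_K$ and analytic maps. A \emph{derived EFC algebra} is a functor from $\oT$ to the $\infty$-category of spaces preserving finite products. These are modelled by simplicial EFC algebras, and in characteristic $0$ by non-negatively graded EFC-DGAs \cite[Proposition 2.13]{Pri}. We write $\odot$ for their pushouts. The free object $P_S$ on a set $S$ is the filtered colimit of the algebras $\sO(\bA^{S'})$ for $S'\subset S$ finite, and we put $P_n=\sO(\bA^n)$.

The forgetful functor to simplicial commutative $K$-algebras is conservative and preserves sifted colimits \cite[\S5.5.8]{HTT}. Its left adjoint $(-)^{\an}$ sends $K[x_1,\dots,x_n]$ to $P_n$. We write $\map_{\EFC}$ and $\map_{\alg}$ for the two kinds of mapping space.

Let $\Sigma_n$ be the free simplicial commutative $K$-algebra on a class of degree $n$, so $\Sigma_0=K[x]$ and $\Sigma_{n+1}=K\ten_{\Sigma_n}K$. By \emph{killing} a class in $\pi_nB$, we mean forming $B\ten_{\Sigma_n}K$. The following is a form of Lurie's unramifiedness \cite[\S\S10--11]{DAG9}; compare \cite[Lemma 3.20]{Pri}.

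\begin{lemma}\label{surj}
If a morphism $P\to A$ of derived EFC algebras is surjective on $\pi_0$, then for every derived EFC algebra $C$ we have
\[
\map_{\EFC}(A,C)\simeq\map_{\EFC}(P,C)\times_{\map_{\alg}(P,C)}\map_{\alg}(A,C).
\]
\end{lemma}
\begin{proof}
We first show that $B\ten_{\Sigma_n}K\to B\odot_{\Sigma_n^{\an}}K$ is an equivalence for every $B$ under $\Sigma_n^{\an}$. Both sides preserve sifted colimits, so we may take $B=\Sigma_n^{\an}\odot P_m$, for which the target is $P_m$. For $n=0$, the claim holds because a coordinate in $P_{m+1}$ is a non-zero-divisor with quotient $P_m$. For $n>0$, induction gives
\[
B\simeq P_m\odot_{\Sigma_{n-1}^{\an}}K\simeq P_m\ten_{\Sigma_{n-1}}K\simeq P_m\ten_K\Sigma_n,
\]
and the claim follows.

The lemma therefore holds for any pushout of $\Sigma_n^{\an}\to K$. Indeed, in either category, extending a map to $C$ amounts to choosing a null-homotopy of the image of the class being killed. It then holds for transfinite compositions of such pushouts.

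The small object argument factors $P\to A$ as such a composition $P\to A'$, followed by a map $A'\to A$ with the right lifting property against all the maps $\Sigma_n^{\an}\to K$. This property says that the fibre of $A'\to A$ has $\pi_n=0$ for all $n\ge0$. Since $\pi_0A'\to\pi_0A$ is surjective, we have $A'\simeq A$.
\end{proof}

\subsection{Closed immersions of derived analytic spaces}

Let $\dAn$ be the $\infty$-category of \cite[Definition 12.3]{DAG9} or \cite[Definition 2.5]{PY}. For an object $Y$, write $\bO_Y$ for its $\cT_{\an}$-structure and $\sO_Y$ for the underlying sheaf of simplicial commutative algebras. We use the following standard facts.
\begin{enumerate}
\item[(D1)] Analytic spaces (quasi-paracompact and quasi-separated in the rigid case) embed fully faithfully in $\dAn$, compatibly with open and closed immersions. For $U$ smooth, $\map(Y,U)\simeq\Gamma(Y,\bO_Y(U))$. See \cite[\S12]{DAG9} and \cite[\S\S2--5]{PY}.
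\item[(D2)] Representable presheaves on $\dAn$ are sheaves, and a sheaf covered by representable open subsheaves is representable \cite[\S\S2.3--2.4]{DAG5}.
\item[(D3)] A morphism inducing equivalences on underlying topoi and on the sheaves $\sO$ is an equivalence. See \cite[\S11]{DAG9} and \cite[\S3]{PY}.
\item[(D4)] Pullbacks of closed immersions exist and are closed immersions, and the sheaf $\sO$ of such a pullback is the tensor product. See \cite[\S\S10--11 and Proposition 12.10]{DAG9} and \cite[\S3 and Proposition 6.2]{PY}.
\item[(D5)] On a fixed topos, filtered colimits of $\cT_{\an}$-structures and local morphisms exist and are computed objectwise \cite[\S3.3]{DAG5}.
\end{enumerate}
All sheaves on our spaces are taken to be hypercomplete. On a Stein or affinoid space, a sheaf of modules $\sF$ with coherent homotopy sheaves has $\pi_i\Gamma(\sF)=\Gamma(\pi_i\sF)$. This follows from the Postnikov tower, which converges because coherent sheaves are acyclic on a basis.

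As in \cite[Definition 3.23]{Pri}, let $\RO(Y)$ be the derived EFC algebra $\bA^n\mapsto\map(Y,\bA^n)$. Its underlying simplicial algebra is $\Gamma(Y,\sO_Y)$.

\begin{proposition}\label{closed}
Let $V\subset\bA^N$ be Zariski open. Let $\sB$ be a sheaf of simplicial commutative $\sO_V$-algebras with coherent homotopy sheaves, such that $\sO_V\to\pi_0\sB$ is surjective. Then the functor
\[
(p\colon Y\to V)\longmapsto\map_{\sO_V\text{-}\alg}(\sB,p_*\sO_Y)
\]
on $\dAn_{/V}$ is represented by a closed immersion $i\colon Z\to V$, and the universal map $\sB\to i_*\sO_Z$ is an equivalence.
\end{proposition}
\begin{proof}
Call $\sB$ \emph{realisable} if the conclusion holds. By (D2), this property is local on $V$. Clearly $\sO_V$ is realisable. A morphism between closed subspaces of $V$ is a closed immersion, so (D4) shows that realisable algebras are closed under pushouts.

Killing a global class of degree $n$ also preserves realisability. For $n=0$, the new functor is represented by $Z\times_{\bA^1}\{0\}$, which has the required sheaf by (D4). In particular $\sO_V\ten\Sigma_1$ is realisable, and taking pushouts shows that $\sO_V\ten\Sigma_n$ is realisable for all $n\ge1$. Killing a class of degree $n\ge1$ is then a pushout along $\sO_V\ten\Sigma_n\to\sO_V$.

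Working locally, we now construct realisable algebras $\sO_V=\sB_0\to\sB_1\to\cdots\to\sB$ such that the fibre $\sI_n$ of $\sB_n\to\sB$ is $n$-connective. In the non-Archimedean case we work on an affinoid. In the complex case we fix a relatively compact polydisc, and perform each step on a slightly larger polydisc, shrinking with $n$.

In either case, the coherent sheaf $\pi_n\sI_n$ has finitely many global generators, and they lift to $\pi_n\Gamma(\sI_n)$. They give classes in $\sB_n$ with null-homotopies in $\sB$, and killing these classes defines $\sB_{n+1}\to\sB$. The fibre $\sI'$ of $\sB_n\to\sB_{n+1}$ is $n$-connective, and $\pi_n\sI'\to\pi_n\sI_n$ is surjective. The fibre sequence $\sI'\to\sI_n\to\sI_{n+1}$ then shows that $\sI_{n+1}$ is $(n+1)$-connective.

Thus $\sB\simeq\varinjlim\sB_n$. The spaces $Z_n$ realising $\sB_n$ for $n\ge1$ all have the same underlying topos. Using (D5), equip it with the structure $\varinjlim\bO_{Z_n}$. The homotopy sheaves stabilise, so this is a derived analytic space $Z$, closed in $V$, with $i_*\sO_Z\simeq\sB$. Finally $\map_V(Y,Z)\simeq\varprojlim\map_V(Y,Z_n)$, so $Z$ represents the required functor.
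\end{proof}

\section{Comparison with structured topoi}

\subsection{Derived Stein spaces}

A \emph{derived Stein space} is an object $X\in\dAn$ whose truncation $t_0X$ is a Stein space.

\begin{definition}
Say that a derived EFC algebra $A$ is \emph{of Stein type} if there is a $K$-algebra isomorphism $\pi_0A\cong\sO(X_0)$ for some Stein space $X_0$, under which each $\pi_iA$ is a Stein module $\Gamma(X_0,\sF_i)$.
\end{definition}

Such an isomorphism automatically respects entire functional calculus. To see this, note that $\sO(X_0)$ embeds in the product of its finite-dimensional quotients, and that quotients by ideals inherit any EFC structure \cite[Examples 2.5]{Pri}. On a finite-dimensional algebra, the EFC structure is unique: if $p_i(a_i)=0$ for monic polynomials $p_i$, we evaluate an entire function at $(a_1,\dots,a_n)$ by reducing it to a polynomial modulo the $p_i(z_i)$.

For any derived EFC algebra $A$, define a sheaf on $\dAn$ by
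\[
(\Spec A)(Y)=\map_{\EFC}(A,\RO(Y)).
\]
When $A$ is of Stein type, the map $A\to\pi_0A$ gives a morphism $X_0\to\Spec A$.

\begin{proposition}\label{rep}
If $A$ is of Stein type, then $\Spec A$ is represented by a derived Stein space $X$. The morphism $X_0\to X$ identifies $X_0$ with $t_0X$, and the universal map $A\to\RO(X)$ is an equivalence.
\end{proposition}
\begin{proof}
Choose a map $P_{\pi_0A}\to A$ sending each generator to a representative of the corresponding class. For $S\subset\pi_0A$, define
\[
\Phi_S(Y)=\map_{\EFC}(P_S,\RO(Y))\times_{\map_{\alg}(P_S,\RO(Y))}\map_{\alg}(A,\RO(Y)).
\]
The algebra $P_{\pi_0A}$ is the filtered colimit of the $P_S$ for $S$ finite, in both categories of algebras. Lemma \ref{surj} therefore gives
\begin{equation}\label{limit}
\Spec A\simeq\Phi_{\pi_0A}\simeq\varprojlim_{S\text{ finite}}\Phi_S.
\end{equation}

Fix a chart $(S_0,\gamma)$ for $X_0$. For finite $S\supset S_0$, let $Z_S=\Phi_S\times_{\bA^S}V_S$. Its fibre over $p\colon Y\to V_S$ is
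\[
\map_{P_S\text{-}\alg}(A,\Gamma(Y,\sO_Y))\simeq\map_{\sO_{V_S}\text{-}\alg}(\sB_S,p_*\sO_Y),
\qquad\sB_S:=A\ten_{P_S}\sO_{V_S}.
\]
Lemma \ref{charttor} and the Tor spectral sequence give $\pi_i\sB_S\cong\varphi_{S*}(\sF_i|_{X_{0,\gamma}})$. Since $X_{0,\gamma}\to V_S$ is a closed immersion, Proposition \ref{closed} applies. Thus $Z_S$ is a derived analytic space, the map from $X_{0,\gamma}$ identifies its truncation, and $\pi_i\sO_{Z_S}\cong\sF_i|_{X_{0,\gamma}}$. Under this isomorphism, the universal map $\pi_iA\to\Gamma(\pi_i\sO_{Z_S})$ is restriction of sections.

For $S\subset S'$, the transition map $Z_{S'}\to Z_S$ commutes with the maps from $X_{0,\gamma}$, so is an equivalence on truncations. On $\pi_i\sO$, it gives a linear endomorphism of $\sF_i|_{X_{0,\gamma}}$ fixing the image of $\Gamma(X_0,\sF_i)$. By Theorem A this is the identity, so the transition map is an equivalence by (D3). It follows from \eqref{limit} that the open subsheaf
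\[
(\Spec A)_\gamma:=\Spec A\times_{\bA^{S_0}}V_{S_0}
\]
is represented by $Z_{S_0}$.

We next check that these subsheaves cover $\Spec A$. Take a map $Y\to\Spec A$; working locally, we may assume that $t_0Y$ is an analytic space. A point $y$ of $t_0Y$ gives a homomorphism from $\pi_0A$ to a finite extension of $K$. By Proposition \ref{char}, its kernel is the ideal of a point $x\in X_0$. Lemma \ref{charts} gives a chart with $x\in X_{0,\gamma}$, and then the pullback of $\gamma$ to $Y$ does not vanish at $y$. The pullbacks of the functions $\gamma$ thus generate the unit ideal sheaf, so their non-vanishing loci form a cover, admissible in the rigid case.

By (D2), $\Spec A$ is represented by some $X$, and the local description shows that $t_0X\simeq X_0$. The local isomorphisms $\pi_i\sO_X\cong\sF_i$ agree on overlaps, because they respect the generating sections $\pi_iA$. Hence $\pi_iA\to\pi_i\RO(X)=\Gamma(X_0,\pi_i\sO_X)$ is an isomorphism.
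\end{proof}

\begin{theorem}\label{main}
For every derived Stein space $X$ and every derived analytic space $Y$ over $K$, the natural map
\[
\map_{\dAn}(Y,X)\to\map_{\EFC}(\RO(X),\RO(Y))
\]
is an equivalence. The functor $\RO$ is a contravariant equivalence from the $\infty$-category of derived Stein spaces to that of derived EFC algebras of Stein type, with inverse $\Spec$.
\end{theorem}
\begin{proof}
The algebra $A=\RO(X)$ has $\pi_iA=\Gamma(t_0X,\pi_i\sO_X)$, so is of Stein type with $X_0=t_0X$. Let $X'$ represent $\Spec A$, and let $u\colon X\to X'$ correspond to the identity of $A$.

By Proposition \ref{rep}, $u$ is an equivalence on truncations, and the first map in the factorisation $A\to\RO(X')\to\RO(X)$ of the identity is an equivalence. Thus $\pi_i\sO_{X'}\to\pi_i\sO_X$ is a map of coherent sheaves on a Stein space which is bijective on global sections, and hence an isomorphism. By (D3), $u$ is an equivalence, which is the first statement. Taking $Y$ Stein gives full faithfulness, and Proposition \ref{rep} gives essential surjectivity.
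\end{proof}

\subsection{The closed unit disc}

In this subsection, $K$ is non-Archimedean of characteristic $0$ and $R=K\langle x\rangle$. Write $\Omega^1_R$ and $\oL\Omega^1_R$ for the EFC differentials and cotangent complex of \cite[\S3.2]{Pri}.

We use Bosch's approximation theorem \cite{Bos}. It says that if $G(x,y)=0$ is a finite system of equations overconvergent on the unit polydisc, then any solution $y\in R^n$ of norm at most $1$ is a limit of solutions with overconvergent components.

\begin{lemma}\label{omega}
If $f\in R$ satisfies $df\in R\,dx\subset\Omega^1_R$, then $f$ is overconvergent.
\end{lemma}
\begin{proof}
The relation $df\in R\,dx$ already holds in a finitely generated EFC subalgebra of $R$. Let that subalgebra have generators $x$ and $\mathbf f=(f_1,\dots,f_n)$, with $f_1=f$. Rescaling, we may assume that $\|f_i\|<1$. There are then finitely many entire functions $G_j(x,y)$ with $G_j(x,\mathbf f)=0$, such that $dy_1$ is a combination, with entire coefficients, of the forms $dx$, $dG_j$ and $G_j\,dy_i$.

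Let $T=K\langle x,y\rangle/(G_j)_j$, and let $\mathfrak p$ be the kernel of the map $T\to R$ sending $y$ to $\mathbf f$. Put $z=y-\mathbf f$, and let $E$ be the fraction field of $R$. The completion of $T_{\mathfrak p}$ is $\hat T=E[[z]]/(G_j(x,\mathbf f+z))_j$.

For any local $E$-homomorphism $\hat T\to E'[[\tau]]$ with $E'/E$ finite, the chain rule gives $dz_1/d\tau=0$, so $z_1$ maps to $0$. By normalisation, every prime of $\hat T$ whose quotient has dimension at most $1$ is the kernel of such a homomorphism. The intersection of these primes is the nilradical. Thus $z_1$ is nilpotent in $T_{\mathfrak p}$, and $u(y_1-f)^e=0$ in $T$ for some $e$ and some $u\notin\mathfrak p$.

Bosch's theorem gives an overconvergent solution $\mathbf g$ so close to $\mathbf f$ that $u(x,\mathbf g)\ne0$. Since $R$ is a domain, $f=g_1$.
\end{proof}

\begin{proposition}\label{disc}
Let $X$ be the closed unit disc over $K$, and $Y$ the derived zero locus of the function $0$ on $X$. Then \eqref{comp} is not surjective on $\pi_0$.
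\end{proposition}
\begin{proof}
By (D4) and the proof of Lemma \ref{surj}, $\RO(Y)\simeq R\odot_{P_1}K$ is the split square-zero extension $R\oplus R[1]$. As $X\to\bA^1$ is an open immersion, $\pi_0\map(Y,X)$ injects into $\pi_0\RO(Y)=R$. There is thus just one class of maps $Y\to X$ inducing the identity on $R$.

On the other hand, the classes of EFC maps $R\to R\oplus R[1]$ inducing the identity form the group $\Ext^1_R(\oL\Omega^1_R,R)$. This contains $\Ext^1_R(\Omega^1_R,R)$, which we show to be non-zero.

The derivation $d/dx$ gives a splitting $\Omega^1_R=R\,dx\oplus N$, and $N\ne0$ by Lemma \ref{omega}. By Weierstrass preparation and division, every non-zero element of $R$ is a unit times a polynomial $p$ with $R=K[x]+pR$. For $q\in K[x]$ and $g\in R$ we have $d(q+pg)=p\,dg$ in $N$, so $N$ is divisible.

It follows that $N$ contains either $R/p$ for a prime $p$, or $R[x^{-1}]$. Both $\Ext^1_R(R/p,R)\cong R/p$ and $\Ext^1_R(R[x^{-1}],R)\cong K[[x]]/R$ are non-zero. Since $R$ is a principal ideal domain, $\Ext^1_R(N,R)$ surjects onto one of them.
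\end{proof}

\section{The geometric envelope}

Now take $K=\Cx$. Let $\cT$ be either the pregeometry of finite-dimensional Stein manifolds with local biholomorphisms admissible \cite[Definition 4.4.1]{DAG5}, or that of Stein open subsets of affine spaces with open immersions admissible.

\begin{lemma}\label{FB}
Every $X\in\cT$ is a retract in $\cT$ of the pullback of an open immersion $\Cx^{2m}\to\Cx^{2m}$ along a holomorphic map $\Cx^N\to\Cx^{2m}$, for some $m$ and $N$.
\end{lemma}
\begin{proof}
The automorphism $(z,w)\mapsto(z^2+w/2,z/2)$ of $\Cx^2$ has an attracting fixed point at the origin, so its basin $\Omega$ is biholomorphic to $\Cx^2$ \cite[Appendix]{RR}. The region $\{|z|\ge\max(3,|w|)\}$ is mapped into itself. Hence $W=\{z:(z,0)\in\Omega\}$ is an open neighbourhood of $0$ contained in $\{|z|<3\}$.

Embed $X$ as a closed submanifold of $\Cx^N$. It is the common zero set of a finite tuple $f$ of entire functions, and by \cite{DG} it is a holomorphic retract of an open neighbourhood $U$. Choose a continuous function $\theta$ on $\Cx^N$ with $\theta|f|\ge3$ outside $U$.

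There is a finite tuple $h$ of entire functions with $|h|\ge\theta$. To construct it, consider the two series $\sum(z/j)^{M_j}$, taken over the odd and over the even $j\ge1$. On the annulus $j+\frac12\le|z|\le j+\frac32$, the term of index $j$ has modulus at least $(1+\frac1{2j})^{M_j}$, while a term of index $l\ge j+2$ has modulus at most $(1-\frac1{2l})^{M_l}$. Choosing the $M_j$ inductively, we can thus make the larger of the two sums exceed any prescribed bounds on these annuli. Let $h$ consist of a large constant and of both series evaluated at each coordinate.

Let $g\colon\Cx^N\to\Cx^m$ have components $f_ih_l$. Then $V=g^{-1}(W^m)$ satisfies $X\subset V\subset U$, so retracts onto $X$. It is the pullback of $\Cx^{2m}\cong\Omega^m\subset(\Cx^2)^m$ along the map with components $(g_i,0)$.
\end{proof}

Let $\cG$ be the opposite of the $\infty$-category of compact derived EFC $\Cx$-algebras. Write $\Fun^{\mathrm{lex}}$ for functors preserving finite limits, $\Fun^\times$ for those preserving finite products, and $\Fun^{\mathrm{ad}}$ for those preserving finite products and pullbacks of admissible morphisms.

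\begin{theorem}\label{envelope}
The functor $X\mapsto\sO(X)$ exhibits $\cG$ as a geometric envelope of $\cT$ in the sense of \cite[Definition 3.4.1]{DAG5}. In other words, it lies in $\Fun^{\mathrm{ad}}(\cT,\cG)$, and
\[
\Fun^{\mathrm{lex}}(\cG,\cC)\to\Fun^{\mathrm{ad}}(\cT,\cC)
\]
is an equivalence for every idempotent complete $\infty$-category $\cC$ with finite limits.
\end{theorem}
\begin{proof}
A compact algebra $Q$ is a retract of a finite cell EFC-DGA $A$. Here $A_0=P_n$ and each $A_i$ is a finite free $P_n$-module, so $A$ is of Stein type by Theorem B. Suppose that $\Spec Q$ is represented by a space $Z$. Then $Q\to\RO(Z)$ is a retract of the equivalence $A\to\RO(\Spec A)$ of Proposition \ref{rep}, so is itself an equivalence.

The functor $\Spec$ sends colimits to limits, and $\cT\to\dAn$ preserves finite products and admissible pullbacks by (D1). For a pullback $V$ as in Lemma \ref{FB}, the previous paragraph therefore gives $\sO(V)\simeq P_N\odot_{P_{2m}}P_{2m}$, which is compact. Taking retracts, $\sO(X)$ is compact for all $X\in\cT$. Since $\Spec\sO(X)\simeq X$ by Theorem \ref{main}, the same argument shows that $\sO\colon\cT\to\cG$ preserves finite products and all admissible pullbacks.

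Now consider the restriction functors
\[
\Fun^{\mathrm{lex}}(\cG,\cC)\to\Fun^{\mathrm{ad}}(\cT,\cC)\to\Fun^\times(\oT,\cC).
\]
The composite is an equivalence, by the universal property of compact algebras over a Lawvere theory; see \cite[\S\S5.3.6, 5.5.8]{HTT} and \cite{CS}. It remains to show that the second functor is fully faithful. This will follow if every $F\in\Fun^{\mathrm{ad}}(\cT,\cC)$ is a right Kan extension of $F|_{\oT}$. Applying $\map(c,-)$ for each $c\in\cC$, we may assume that $F$ takes values in spaces.

The right Kan extension is then $F'(X)=\map_{\EFC}(\sO(X),F|_{\oT})$, which preserves admissible pullbacks by the above. The unit $F\to F'$ is an equivalence on affine spaces. It is hence an equivalence on the pullbacks of Lemma \ref{FB} and on their retracts, and so on all of $\cT$.
\end{proof}

\begin{remark}
Taking $\cC$ to be an $\infty$-topos, Theorem \ref{envelope} shows that every $\cT$-structure is determined by its underlying sheaf of derived EFC algebras. The reconstruction in \cite[Proposition 4.5]{Pri} assumes an underlying analytic space and coherent homotopy sheaves, and neither is needed here.
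\end{remark}

\end{document}
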